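# The Last of the Wilf–Zeilberger Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two term contiguous relations for hypergeometric sums, in the guise of Wilf–Zeilberger (WZ) closed forms, are shown to involve at most six independent variables. Six occur only for the form attached to Dougall's very well poised ${}_7F_6$, which also underlies the $q=1$ case of Masson's terminating continued fraction. It follows that a nontrivial WZ pair has at most four free parameters in its gamma factors, and that any pair with four is built on Dougall's summand.

## 1. Introduction.

We ask here whether anything lies above Dougall's theorem [3, §4.3]. The terminating continued fraction of [13, Corollary 2] is evaluated by a series whose $q\to1$ limit is $\sum_{k\ge0}f(z+k)/f(z)$, where

$$f=zD,\qquad D=\frac{\prod_{i=1}^6\Gamma(\xi_i+z)\Gamma(\xi_i-z)}{\prod_{i<j}\Gamma(\xi_i+\xi_j)},\qquad \xi_1+\dots+\xi_6=1 .$$

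This $f$ is Dougall's summand divided by its sum. A shift of the parameters changes it only by a difference in $z$, so contiguous series obey two term relations. We prove that no hypergeometric term with this property has more variables, unless it telescopes (Theorem 1), and that no other has as many (Theorem 2). A relation in a single parameter already forces the same bound (Corollary 3).

Let $K=\mathbb C(s)$ with $s\in\mathbb C^d$, let $\Lambda=\mathbb Z^d$, and put $\sigma_vg(s)=g(s+v)$. An affine function, hyperplane or flat is *rational* if its linear part is defined over $\mathbb Q$. Constant terms are arbitrary complex numbers. For a translation $v$, $\ell(v)$ is the value of the linear part of $\ell$. The *direction* of $\ell$ is its linear part, as a point of real projective space. The *rank* of a set of directions is the dimension of its linear span.

A hypergeometric term $T$ is given by its ratios $x_v=\sigma_vT/T\in K^*$, $v\in\Lambda$. By the Ore–Sato theorem [2] and the multiplication and reflection formulas, we have up to a rational factor

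$$T=e^{\lambda(s)}\prod_i\Gamma(\ell_i(s)).\tag{1.1}$$

Here $\lambda$ is linear, the $\ell_i$ have primitive integral linear parts, and no $\ell_i+\ell_j$ is an integer constant. The *rank* $r$ of $T$ is the rank of the set $P$ of directions of the $\ell_i$.

The *jump* of $T$ at a rational hyperplane $H=\{u=0\}$ is
$$e_H=\operatorname{ord}_{H+v}T-\operatorname{ord}_{H-v}T,\qquad u(v)\gg0 .$$
It is nonzero exactly for the hyperplanes $\ell_i\in\mathbb Z$. A term without jumps is a rational function times an exponential.

For a rational flat $F$, let $\Lambda_F$ be its lattice of translations, and let $T|_F$ be the term with ratios $x_w|_F$, $w\in\Lambda_F$. We call $T$ *trivial on* $F$ if $T|_F$ is a rational function. In that case the jumps of the hyperplanes cutting $F$ in any given hyperplane of $F$, oriented alike, add up to zero.

A *WZ form* [16] is a family $\omega_v=R_vT\in KT$ with $\omega_{v+w}=\omega_v+\sigma_v\omega_w$. Thus

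$$(x_v\sigma_v-1)R_w=(x_w\sigma_w-1)R_v.\tag{1.2}$$

It is *exact* if $\omega_v=(\sigma_v-1)\Phi$ for some $\Phi\in KT$.

Suppose some $\ell_i(w)\ne0$, and put $\mathcal H_w=KT/(\sigma_w-1)KT$. The jumps show that $\sigma_w$ fixes no nonzero element of $KT$. With (1.2) this gives:

**(1.3)** *A form is exact if and only if $\omega_w$ vanishes in $\mathcal H_w$. An element of $KT$ is the component $\omega_w$ of a form if and only if its class in $\mathcal H_w$ is $\Lambda$-invariant.*

In particular we may pass to sublattices of finite index without making a form exact.

## 2. Dougall's form.

Let $D_0$ be the product $D$ taken with $\sum\xi_i=0$. Then

$$(\sigma_z-1)\Big[D_0\prod_j(\xi_j-z)\Big]=D_0\Big[\prod_j(\xi_j+z)-\prod_j(\xi_j-z)\Big]=2z\,p(z^2)D_0,$$

where $p$ is linear and $p(\xi_i^2)=\prod_{j\ne i}(\xi_i+\xi_j)$. Raising $\xi_i$ by one turns $zD_0$ into $zD_0(\xi_i^2-z^2)/p(\xi_i^2)$. Two of these expressions differ by $z\,p(z^2)D_0$ times a factor free of $z$. So by (1.3), $f$ is the $z$-component of a WZ form, which we call *Dougall's form*.

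If it were exact, some rational $g$ would satisfy
$$g(z+1)\prod(\xi_j+z)-g(z)\prod(\xi_j-z)=z,\qquad \textstyle\sum\xi_j=1.$$
The extreme poles of $g$ in a coset of $\mathbb Z$ must be $1-\xi_i$ and $\xi_j$. So $g$ is a polynomial unless some $\xi_i+\xi_j$ is a positive integer. For a polynomial $g\neq 0$ the left side has degree $\deg g+5$. Hence the form is not exact.

Now put $z=y_0$ and
$$\xi_1-1,\ \xi_2=\tfrac12c_A\pm y_1,\qquad \xi_3,\ \xi_4=\tfrac12c_B\pm y_2,\qquad \xi_5,\ \xi_6=\tfrac12c_C\pm y_3,$$
so that $c_A+c_B+c_C=0$. The roots $\pm y_i\pm y_j$ of $D_4$ fall into three orthogonal frames, namely $A=\{\pm y_0\pm y_1,\pm y_2\pm y_3\}$ and similarly $B$ and $C$. Up to a rational factor,

$$D=D^\flat\prod_X\Gamma(-c_X),\qquad D^\flat=\prod_{X=A,B,C}\ \prod_{\alpha\in X}\Gamma(\alpha+\tfrac12c_X).\tag{2.1}$$

Drop the three factors free of $y$, keep only the shifts of $y$, and confine $c$ to a line through $0$ on which $c_A\not\equiv0$. The components have no pole along this hyperplane, since a leading polar coefficient would be $\sigma_z$-invariant. No $\xi_i+\xi_j$ is identically a positive integer there. So the restricted form exists and is still not exact.

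## 3. Terminating hyperplanes.

Let $\omega$ be a form that is not exact, with $r\ge2$. Let $\ell$ be one of the $\ell_i$, let $H_k=\{\ell=-k\}$, and take $v\in\Lambda$ with $\ell(v)>0$. For $w$ in a basis of $\Lambda_{H_0}$, (1.2) gives
$$(x_w\sigma_w-1)R_{Nv}=x_{Nv}\sigma_{Nv}R_w-R_w .$$
Take $k$ large, and $N$ large in terms of $k$. Then the right side is regular along $H_k$ and its first term vanishes there.

If $R_{Nv}$ has a pole along $H_k$, its leading coefficient $g$ satisfies $x_w\sigma_wg=g$, so $T$ is trivial on $H_k$. Otherwise $\rho_k=-R_{Nv}|_{H_k}$ satisfies

$$x_w\sigma_w\rho_k-\rho_k=R_w\quad\hbox{on }H_k.\tag{3.1}$$

**Lemma 1.** *For large $k$, either $T$ is trivial on $H_k$ or $\omega$ is exact on $H_k$.*

Let $E$ be the sum of the linear parts of the $\ell_i$ not parallel to $\ell$. Call $\ell$ *admissible* if $v$ can be chosen with $E(v)\le0$. Every direction in $P$, with at most one exception, contains an admissible $\ell$. Indeed, choose the sign that occurs at least as often as its opposite. Failure means that $E$, and hence the sum of all the linear parts, is a positive multiple of the linear part of $\ell$.

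Suppose now that $\ell$ is admissible and that $\rho_k$ exists for infinitely many $k$. Below, "bounded" means bounded independently of $k$.

*The degree of $\rho_k$.* We have $R_{Nv}=\sum_{i<N}x_{iv}\sigma_{iv}R_v$. Each $x_{iv}$ is regular along $H_k$ and is a quotient of products of linear factors. Its Taylor coefficients along $H_k$ have degree at most $iE(v)\le0$. The Laurent coefficients of order $\le0$ of $R_v$ along the hyperplanes $\ell\in\mathbb Z$ have bounded degree. So the degree of $\rho_k$, numerator minus denominator, is bounded above.

*The poles of $\rho_k$.* Let $w$ run over the basis and its negatives. By (3.1), $\rho_k$ has the same pole order along irreducible hypersurfaces $Y$ and $Y+w$ of $H_k$, unless $Y$ is a zero or pole of $x_w$ or a pole of $R_w$. These exceptional $Y$ have bounded degree, their number is at most a constant $C$, and at each the order changes by a bounded amount. Since $\rho_k$ has finitely many poles, they have bounded order and lie in the orbits of the exceptional hypersurfaces.

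An orbit with sufficiently many poles contains a pole $Y$ whose translates by at most $C$ steps are all poles. If $w$ moves $Y$, the $\mathbb Zw$-orbit of each such translate contains an exceptional hypersurface. So the ball of radius $C$ in $\Lambda_{H_0}/(\operatorname{Stab}Y+\mathbb Zw)$ has at most $C$ elements, and therefore so has the whole group. Hence $Y$ is a rational hyperplane, and its direction lies in a fixed finite set.

The number of poles cannot stay bounded for infinitely many $k$. If it did, (3.1) would have a solution with numerator and denominator of bounded degree on infinitely many hyperplanes $\ell=t$. This is a constructible condition on $t$, so there would be a solution over a finite extension of $\mathbb C(t)$. Taking the trace gives a solution in $K$, and $\omega$ would be exact by (1.3).

Finally, along all but boundedly many of the polar hyperplanes $F$, the leading coefficient $g$ of $\rho_k$ satisfies $x_w\sigma_wg=g$ for $w\in\Lambda_F$. Passing to a subsequence, we have

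**Lemma 2.** *There are a sequence $k\to\infty$ and a nonempty finite set $S$ of directions on $H_0$ with the following properties. Apart from a part of bounded degree, the polar divisor of $\rho_k$ consists of rational hyperplanes $F\subset H_k$ with directions in $S$. These lie in boundedly many orbits, and their number in each direction tends to infinity. On each of them $T$ is trivial, and the leading coefficient of $\rho_k$ is a constant multiple of $1/T|_F$.*

In every case, then, $T$ is trivial on a rational flat of codimension one or two.

## 4. Rational forms.

For $T=1$ we use the following result, in which $\psi=\Gamma'/\Gamma$.

**Theorem (Chen, Koutschan and Wang [7]).** *Every WZ form with rational components is $(\sigma_v-1)(g+L)$, where $g$ is a rational function and $L$ is a finite linear combination of functions $\psi^{(m)}(u)$, with $u$ affine and of integral linear part.*

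We call $L$ the *class* of the form and write $L\sim0$ if the form is exact.

The *jump* $J_h(L)$ at a rational hyperplane $h=\{u=0\}$ is the polar part along $h$ of $\sigma_vL-\sigma_{-v}L$, for $u(v)\gg0$. It is a polynomial in $1/u$. For example, $J_h(\psi(u))=1/u$. We have $L\sim0$ exactly when all jumps vanish.

Let $L_j$ be the part of $L$ in direction $j$, and let $\operatorname{supp}L=\{j:L_j\not\sim0\}$. The *total* $\tau_j(L)$ is the sum of the coefficients of the undifferentiated $\psi$'s in $L_j$. It is the mean density of the simple pole parts of the jumps, so it depends only on the class. In the restriction $L|_h$ we omit the terms that are constant on $h$. The totals of directions that coincide on $h$ then add.

Suppose that forms $a^i,b^i$ with classes $L^i,M^i$ satisfy
$$\sum_i\big(a^i_v\,\sigma_vb^i_w-a^i_w\,\sigma_wb^i_v\big)=(\sigma_w-1)g_v-(\sigma_v-1)g_w$$
for some rational functions $g_v$. We abbreviate this to $\sum L^i\cup M^i\sim0$.

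Let $w$ run over a basis of $\Lambda_h$, replace $v$ by $2v$ with $u(v)\gg0$, and apply $\sigma_{-v}$. The functions $\sigma_vb^i_w$, $\sigma_{-v}a^i_w$ and $\sigma_{\pm v}g_w$ are regular along $h$. Comparing polar parts gives:

**(4.1)** *Each coefficient of a negative power of $u$ in $\sum_i\big(J_h(L^i)M^i-J_h(M^i)L^i\big)$ is $\sim0$ on $h$.*

Terms constant on $h$ are again omitted from the second factors.

## 5. Expansion about a flat.

Let $\omega$ be not exact, let $r\ge3$, and let $T$ be trivial on a rational flat $F$ of codimension at most two. Fix $w\in\Lambda_F$ with some $\ell_i(w)\ne0$, and a linear coordinate $t$ with $t(w)=1$.

**(a) Removing poles.** Let $Y$ be an irreducible hypersurface moved by $w$, other than the hyperplanes $\ell_i\in\mathbb Z$. Consider the polar part along $Y$ of $\sum_{n\in\mathbb Z}\sigma_{nw}\omega_w$, to which finitely many terms contribute. By (1.2), these polar parts for the translates of $Y$ are translates of one another.

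If they are nonzero, then $\Lambda Y$ consists of finitely many $\mathbb Zw$-orbits. So $Y$ is a rational hyperplane, and the leading coefficient shows that $T$ is trivial on it. If they vanish, partial fractions in $t$ remove the poles on $Y+\mathbb Zw$ by subtraction of an exact form.

We may therefore assume that all poles of $R_w$ moved by $w$ are rational hyperplanes.

**(b) Formal solutions are rational.** Choose a countable algebraically closed field $k_0$ over which all the data are defined. Let $\theta\in\mathbb C^d$ have coordinates algebraically independent over $k_0$. Substitute $s=u+\varepsilon\theta$ with $u\in F$, and keep only the shifts in $\Lambda_F$. Write $\mathbb C(F)=\mathbb K(t)$, where $\mathbb K$ is the field of $\sigma_w$-invariants.

Since $T$ is trivial on $F$, $x_w$ is a quotient of two products of equally many factors $t+\mu$, with $\mu\in\mathbb K[\varepsilon]$. By (a), $R_w$ is an element of $\mathbb K((\varepsilon))[t]$ divided by such a product. Suppose that
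$$(x_w\sigma_w-1)\rho=R_w,\qquad \rho\in\mathbb K(t)((\varepsilon)).$$

Modulo any power of $\varepsilon$, $\rho$ has finitely many poles in $t$. For $a$ outside a fixed finite set, it is regular at $a$ if and only if it is regular at $a+1$. So all its poles lie in a fixed finite set. Expressing $\rho(t)$ through $\rho(t+N)$ shows that $\rho=\pi/Q$, where $\pi\in\mathbb K[t]((\varepsilon))$ and $Q$ is a product of translates of the factors $t+\mu$.

The equation becomes $Q_1\pi(t+1)-Q_2\pi(t)=Q_3$, with $Q_1,Q_2$ monic of the same degree $n_0$. Its left side sends $t^n$ to $(n+\gamma)t^{n+n_0-1}+\cdots$, and $n+\gamma$ is a unit of $\mathbb K[[\varepsilon]]$ for large $n$. So the degree of $\pi$ in $t$ is bounded.

The coefficients of $\pi$ thus solve a finite linear system defined over the $\sigma_w$-invariants of $k_0(s)$. The system is then solvable over that field, and $\omega$ is exact. Hence no such $\rho$ exists.

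**(c) Two classes.** Dividing $T$ by a rational function of $u$, we have $x_v=1+O(\varepsilon)$ for $v\in\Lambda_F$. The coefficient of $\varepsilon^m$ in $\log x_v$ is a rational form on $F$ with class
$$L^{(m)}=\frac1{m!}\sum_i\ell_i(\theta)^m\psi^{(m-1)}(\ell_i(u)),$$
summed over the $\ell_i$ not constant on $F$. At a hyperplane $h=\{\alpha=0\}$ of $F$,

$$J_h(L^{(m)})=\frac{(-1)^{m-1}}{m\,\alpha^m}\sum_{H\cap F=h}e_H\,\alpha_H(\theta)^m,\tag{5.1}$$

where $\alpha_H$ is the equation of $H$ that extends $\alpha$. The numbers $\alpha_H(\theta)$ are distinct and $\sum e_H=0$. So there is a least $m$ with $L:=L^{(m)}\not\sim0$.

Dividing $T$ by factors $1+\varepsilon^jg_j(u)$, we arrange that $x_v=1+\varepsilon^ma_v+\cdots$, where $a$ has class $L$.

The leading coefficient in $\varepsilon$ of $R_v$ is a rational form. If it equals $\kappa a_v+(\sigma_v-1)g$, we cancel it by subtracting $(x_v\sigma_v-1)(\kappa\varepsilon^{-m}+g)$ times a power of $\varepsilon$. By (b), this cannot go on for ever. We reach a solution
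$$\eta_v=b_v+O(\varepsilon)$$
of (1.2), rational in $(u,\varepsilon)$, for which the class $L'$ of $b$ is independent of $L$. The coefficient of $\varepsilon^m$ in (1.2) says that $L\cup L'\sim0$. Put $P_0=\operatorname{supp}L\cup\operatorname{supp}L'$.

**(d) The other gamma factors.** Suppose that some $\ell=\ell_i$ has a direction on $F$ outside the span of $P_0$. Let $h=F\cap H_k$ with $k$ large. Distinct directions of $P_0$ stay distinct on $h$, so $L|_h$ and $L'|_h$ are independent.

A translation of $u$ by a multiple of $\varepsilon$ changes neither $a$ nor $b$, and makes $H_k$ meet our subspace in $\{u\in h\}$. Since $\theta$ is generic, the functions of Lemma 1 can be restricted to this set.

Write a nonzero $\rho\in\mathbb C(h)((\varepsilon))$ as $\kappa(\varepsilon)+\varepsilon^n(g+\cdots)$, where $\kappa$ has constant coefficients and $g$ is not constant. Either part may be absent. For $v\in\Lambda_h$,
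$$(x_v\sigma_v-1)\rho=\kappa\varepsilon^m(a_v+\cdots)+\varepsilon^n\big((\sigma_v-1)g+\cdots\big).$$
The leading terms cannot cancel, because $L|_h\not\sim0$. So this family is nonzero, and its leading class is a multiple of $L|_h$. Thus $T$ is not trivial on $H_k$ and $\omega$ is not exact there, contrary to Lemma 1. We have proved

**Lemma 3.** *The classes $L,L'$ are independent, $L\cup L'\sim0$, and $r\le\operatorname{codim}F+\operatorname{rank}P_0$.*

## 6. The Sylvester–Gallai theorem and the bound.

**Theorem (Sylvester–Gallai, see [5]).** *If a finite set in real projective space is not collinear, some line contains exactly two of its points.*

Call a point $x$ a *centre* for a set $Y$ if, for every $y\in Y\setminus\{x\}$, the line $xy$ contains a point of $Y\setminus\{x,y\}$.

For $j\in P_0$, take a hyperplane $h$ of direction $j$ at which $L$ or $L'$ jumps. The coefficient of the highest pole in (4.1) gives a nonzero combination $N_j$ of $L$ and $L'$ with

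$$N_j|_h\sim0.\tag{6.1}$$

So $j$ is a centre for $\operatorname{supp}N_j$.

Call $j$ *pure* if $L_j$ and $L'_j$ are dependent. Then $N_j$ is the combination with no part in direction $j$. Give two pure points the same colour when their $N_j$ are proportional, and give every other point a colour of its own. If $x$ is pure, $\operatorname{supp}N_x$ consists of the points of the other colours. A point that is not pure lies in every $\operatorname{supp}N_j$. Hence:

**(6.2)** *If $x,y\in P_0$ have different colours, the line $xy$ contains a third point of $P_0$ whose colour is not that of $x$.*

Suppose $\operatorname{rank}P_0\ge5$. As $L$ and $L'$ are independent, there are points $x,y$ of different colours. Project from the line $xy$ and apply the Sylvester–Gallai theorem. We get planes $\Pi_1,\Pi_2$ through $xy$, each containing further points of $P_0$, whose span contains no points of $P_0$ outside them.

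By (6.2), each $\Pi_i$ contains points of two colours off $xy$. Choose such points $z_1\in\Pi_1$ and $z_2\in\Pi_2$ of different colours. The third point on $z_1z_2$ lies in the span but in neither plane, a contradiction.

So $\operatorname{rank}P_0\le4$. With section 3 and Lemma 3 the result is

**Theorem 1.** *A hypergeometric term that carries a WZ form which is not exact has rank at most six. If the term is trivial on a rational hyperplane, its rank is at most five.*

The case of equality needs a variant of this argument. Let $Y,Z$ be nonempty finite sets. Suppose every point of $Z$ is a centre for $Y$, and every point of $Y\setminus Z$ is a centre for $Z$. Suppose also that $Y\cup Z$ has rank at least four.

If there is an $x\in Y\cap Z$, project from $x$. We find a plane in which $Y\cup Z$ occupies exactly two lines through $x$. Each of these lines contains a point of $Y\setminus\{x\}$ and a point of $Z\setminus\{x\}$. Join such a point of $Z$ on one line to such a point of $Y$ on the other. This line has no third point, a contradiction.

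If $Y\cap Z=\emptyset$, then $Y$ lies in the span of $Z$. Project $Z$ from some $x\in Y$. We find a plane in which $Z$ occupies exactly two lines through $x$. The first contains another point of $Y$, and joining it to a point of $Z$ on the second gives a contradiction. Thus we have

**Lemma 4.** *If $Y,Z$ are nonempty and finite, every point of $Z$ is a centre for $Y$, and every point of $Y\setminus Z$ is a centre for $Z$, then $\operatorname{rank}(Y\cup Z)\le3$.*

## 7. The root system $D_4$.

From now on $r=6$, so $T$ is trivial on no rational hyperplane.

**(a) Choice of the flat.** We claim that $F$ can be chosen so that $L^{(1)}$ has a nonzero total.

Take an admissible $\ell$ on a line that contains exactly two points of $P$, and apply Lemma 2. Let $Y$ be the set of directions in which $T|_{H_0}$ jumps. It is nonempty by the choice of $\ell$. Each $j\in S$ is a centre for $Y$, because $T$ is trivial on a hyperplane of $H_k$ of direction $j$.

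Suppose the claim fails. Let $j\in S$, and let $y\ne j$ be the direction on $H_0$ of some $\ell_i$. Consider the poles $F$ of direction $j$. The gamma factors having the same direction as $y$ on $F$ can be written
$$\ell_i=n_i(u+\mu_i)+\text{const},$$
where the $\mu_i$ are rational linear forms that are constant on $F$. By our supposition the linear parts of these $\ell_i$ add up to zero.

These factors contribute a rational function $g(u)$ to $T|_F$. By Stirling's formula its degree, numerator minus denominator, is bounded. By Lemma 2 we can choose $F=F_k$ so that the differences of distinct $\mu_i$ tend to infinity. Across each point $u=-\mu_i$ the divisor of $g$ changes by a fixed nonzero periodic divisor. So $g$ has unboundedly many zeros.

These zeros are poles of the leading coefficient of $\rho_k$ along $F$, so each lies on another polar component of $\rho_k$. The part of bounded degree accounts for only boundedly many of them. Hence the line $jy$ contains a point of $S$ other than $j$.

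It follows that $S$ has rank five and that every point of $Y\setminus S$ is a centre for $S$. This contradicts Lemma 4 and proves the claim.

We fix such an $F$. Then $L=L^{(1)}$ has only simple poles in its jumps, $\tau(L)\ne0$, and $\operatorname{rank}P_0=4$.

**(b) Purity and independence of the totals.** Suppose $x\in P_0$ is not pure. Projecting from $x$, we find a plane in which $P_0$ occupies exactly two lines through $x$. By (6.2), all its points other than $x$ have one colour. Applying (6.2) to one of them and $x$ gives a contradiction. So all points are pure.

Suppose $\tau(L')$ is a multiple of $\tau(L)$. We may take $\tau(L')=0$. Let $Y$ be the support of $\tau(L)$ and let $Z=\operatorname{supp}L'$. By purity they are disjoint. Taking totals in (6.1) shows that the points of $Z$ are centres for $Y$. Every other point of $P_0$ has $N_j=L'$, so it is a centre for $Z$ and lies in the span of $Z$. Lemma 4 gives $\operatorname{rank}P_0\le3$, a contradiction.

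So the vectors $\mathbf c_j=(\tau_j(L),\tau_j(L'))$ span $\mathbb C^2$. Let $P_1=\{j:\mathbf c_j\ne0\}$. Taking totals in (6.1) shows that $P_0$ lies in the span of $P_1$, and that
$$\sum_{i\in l}\det(\mathbf c_j,\mathbf c_i)=0\qquad\text{for every line } l \text{ through } j\in P_1.$$
Call $l$ *mixed* if it carries two independent vectors $\mathbf c_i$. Then $\sum_{i\in l}\mathbf c_i=0$ on every mixed line, and $\sum_{i\in P_1}\mathbf c_i=0$.

**(c) Positive weights.** On $\mathbb R^{P_1}$ consider
$$Q(x)=\sum_{l\ \rm mixed}\Big(\sum_{i\in l}x_i\Big)^2-\Big(\sum_ix_i\Big)^2 .$$
The off-diagonal entries of its matrix are $0$ for pairs on a mixed line and $-1$ otherwise. Split the matrix into its $\nu$ indecomposable blocks. Within a block the $\mathbf c_i$ are proportional, so $\nu\ge2$. Both coordinates of $(\mathbf c_i)$ lie in the kernel, so every block is singular.

By the Perron–Frobenius theorem, the least eigenvalue of a block $X$ is simple and has a positive eigenvector $(m_i)_{i\in X}$. Normalize it to have sum one. The eigenvalue is $\le0$, while $Q\ge0$ on the difference of two such vectors.

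So all these eigenvalues vanish, and each mixed line $l$ carries the same weight $n_l$ from every block. Moreover $\mathbf c_i=m_i\mathbf c_X$ for $i\in X$, with $\sum\mathbf c_X=0$, whence $\nu\ge3$. Counting pairs from two blocks gives $\sum n_l^2=1$.

**(d) A Euclidean structure.** Any two blocks span the whole four dimensional space, so a proper subspace $W$ contains at most one block. Let $x\notin W$ lie in a block $X$. Each mixed line through $x$ meets $W$ at most once. So any two blocks other than $X$ together have weight at most one in $W$.

It follows that $W$ has weight at most $\nu/2$. If $\dim W=2$ the inequality is strict, since $W$ can be enlarged by a further point. In particular $m_i\le n_l<1/2$ for $i\in l$. Thus every nonzero proper subspace has weight less than $\nu\dim W/4$.

Under this condition there is an inner product for which the orthogonal projections $p_i$ onto the directions satisfy $\sum m_ip_i=(\nu/4)I$ (Barthe [4]). Put
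$$M_X=\sum_{i\in X}m_ip_i,\qquad M_X^l=\sum_{i\in X\cap l}m_ip_i.$$
We have $\operatorname{tr}M_X^2\ge1/4$ and $\operatorname{tr}(M_X^l)^2\le n_l^2$. Also $\operatorname{tr}(\sum_XM_X^l)^2\ge\nu^2n_l^2/2$, because this sum has rank two. Hence
$$\frac{\nu^2}4=\sum_X\operatorname{tr}M_X^2+\sum_l\sum_{X\ne X'}\operatorname{tr}M_X^lM_{X'}^l\ \ge\ \frac\nu4+\frac{\nu^2}2-\nu .$$

So $\nu=3$, with equality throughout. Each mixed line consists of three directions at $60^\circ$, all weights are equal, and $M_X=I/4$.

A unit vector of one block is a sum of unit vectors of the other two. So inner products within a block are integers, and each block is an orthogonal frame. If one frame is $e_1,\dots,e_4$, the other two must be the eight directions $(\pm1,\pm1,\pm1,\pm1)$. Thus $P_1$ is $D_4$ with its three frames $A,B,C$.

**(e) The jumps.** Let $N$ be a nonzero combination of $L$ and $L'$, and suppose $N|_h\sim0$ for a hyperplane $h$ of direction $j\notin P_1$. Take a frame $e_1,\dots,e_4$ on which $N$ has nonzero totals. Each line $je_i$ must meet another frame. So any three coordinates of $j$ have equal absolute values, and $j\in P_1$ after all. In particular $P_0=P_1$.

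Write $(L_\alpha,L'_\alpha)=\mathbf c_\alpha\mu_\alpha$, where $\mu_\alpha$ is a class of total one. For roots with $\alpha+\beta+\gamma=0$, (6.1) says that $\mu_\beta\sim\mu_\gamma$ on each hyperplane where $\mu_\alpha$ jumps. Since $L$ involves at least two frames, all the jumps are simple poles.

Let $\mu_\alpha(t)$ be the residue of the jump at $\alpha=t$. Then
$$\mu_\beta(y)=\mu_\gamma(-t-y)\quad\text{for all } y,\quad\text{whenever }\mu_\alpha(t)\ne0 .$$
So these periodic functions are reflected translates of one another, and each is invariant under the differences of its own support. Each is therefore constant on a coset of one and the same cyclic group, and zero elsewhere.

Scale the roots so that this group is $\mathbb Z$, and move the origin so that the cosets for the simple roots are $\mathbb Z$. The displayed relation then makes all the cosets $\mathbb Z$.

Let $\psi_X$ be the sum of $\psi(\alpha)$ over the four directions of the frame $X$. We have proved

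**Lemma 5.** *There are independent rational affine functions $y_0,\dots,y_3$ on $F$ such that, on a sublattice of finite index, $L$ and $L'$ span*
$$\mathcal E=\Big\{\sum_XN_X\psi_X:\ N_A+N_B+N_C=0\Big\}.$$
*A nonzero $N\in\mathcal E$ can satisfy $N|_h\sim0$ only if $h$ is one of the hyperplanes $\alpha\in\mathbb Z$.*

## 8. Uniqueness.

Write $L=\sum c_X\psi_X$ and $L'=\sum c'_X\psi_X$, labelled so that $c_A\ne0$.

**(a) The linearized equation.** Suppose that
$$L\cup M'+M\cup L'\sim0,$$
where the jumps of $M$ are pure poles of one order $m\ge2$. We claim that either $M\sim0$ and $M'\in\mathcal E$, or else $m=2$ and $M$ is a directional derivative of $L$.

By (4.1) and Lemma 5, $M$ and $M'$ jump only at the hyperplanes $\alpha\in\mathbb Z$. Take roots $\alpha\in A$, $\beta\in B$, $\gamma\in C$ with sum zero, and a point where all three are integers. Use the same letters for the local coordinates there. Let $p_\alpha/\alpha^n$ and $q_\alpha/\alpha^n$ be the terms of order $n$ in the jumps of $M$ and $M'$.

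Apply (4.1) to $\alpha=0$, take the jump at $\beta=0$, and separate by homogeneity. We find that
$$\frac{c_A}\alpha\Big(\frac{q_\beta}{\beta^n}-\frac{q_\gamma}{\gamma^n}\Big)-\frac{q_\alpha}{\alpha^n}\Big(\frac{c_B}\beta-\frac{c_C}\gamma\Big)+\frac{p_\alpha}{\alpha^n}\Big(\frac{c'_B}\beta-\frac{c'_C}\gamma\Big)-\frac{c'_A}\alpha\Big(\frac{p_\beta}{\beta^n}-\frac{p_\gamma}{\gamma^n}\Big)$$
has no pole at $\alpha=0$. The same holds with the frames permuted.

For $n=1$ this gives $q_\alpha+q_\beta+q_\gamma=0$. As functions of the integers indexing the hyperplanes, the $q$'s are then affine and periodic, hence constant. Summing over the four mixed lines through a root shows that they are constant on each frame. So this part of $M'$ lies in $\mathcal E$.

For $n\ge2$ the highest pole gives $(p_\alpha,q_\alpha)=t_\alpha(c_A,c'_A)$, and similarly for $\beta$ and $\gamma$. The expression becomes a nonzero constant times
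$$-\frac{t_\alpha}{\alpha^{n-1}\beta\gamma}+\frac1\alpha\Big(\frac{t_\beta}{\beta^n}+\frac{t_\gamma}{\gamma^n}\Big).$$
If $n\ge3$, then $t_\alpha=0$. If $n=2$, then $t_\alpha+t_\beta+t_\gamma=0$. The $t$'s are again constant, and $t_{-\alpha}=-t_\alpha$, so $t_\alpha=\alpha(\mathbf t)$ for a vector $\mathbf t$. If $M$ has no part of order two, then $c_A\neq0$ gives $\mathbf t=0$. This proves the claim.

**(b) Comparison with $D^\flat$.** Consider $D^\flat$ at $y=y(u)+\varepsilon\mathbf t$ and $c=\varepsilon(c_A,c_B,c_C)$, at first with $\mathbf t=0$. On a sublattice of finite index it is trivial at $\varepsilon=0$, and its first class is $L$.

By section 2 and the arguments of 5(b) and 5(c) for the shift $\sigma_z$, it carries a solution $\eta^D$ of (1.2) whose leading class is independent of $L$. By (a), this class lies in $\mathcal E$. After scaling and subtracting an exact form, $\eta^D\equiv\eta\pmod\varepsilon$.

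Suppose the classes $L^{(m)}$ of $T$ and $D^\flat$ first differ at order $m$, by $M$. Dividing $T$ by factors $1+\varepsilon^jg_j$ makes their ratios agree modulo $\varepsilon^m$. Write $\eta=\eta^D+\varepsilon^n\zeta$ with $1\le n<m$. By (1.2), $\zeta|_{\varepsilon=0}$ is a rational form, of class $M'$ say.

If $n<m-1$, the next order of (1.2) gives $L\cup M'\sim0$, so $M'\in\mathcal E$. We can then increase $n$ by multiplying $\eta$ by a scalar $1+\kappa\varepsilon^n$ and subtracting an exact form.

When $n=m-1$ we get $L\cup M'+M\cup L'\sim0$. By (a), $m=2$, and a suitable choice of $\mathbf t$ removes $M$. With this $\mathbf t$, the same argument shows that the classes agree for every $m$.

By (5.1), $T$ and $D^\flat$ then have the same jumps on our subspace. Now $c_X$ is a sum of numbers $\ell_i(\theta)$. For $\alpha\in A$, the numbers $\alpha(\mathbf t)\pm c_A/2$ are among the $\alpha_H(\theta)$. Since $\theta$ is generic, $y$ and $c$ extend to rational affine functions on $\mathbb C^d$, with $c=0$ on $F$. The term $T/D^\flat$ has no jump at any hyperplane that cuts $F$. So, up to a rational factor and on a sublattice of finite index,
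$$T=D^\flat T_0,$$
where $T_0$ is invariant under $\Lambda_F$.

**(c) The remaining factors.** Choose $w\in\Lambda_F$ moving $y_0$ but not $y_1,y_2,y_3$. Let $\omega^\flat_w$ be the $w$-component of Dougall's form without its three factors free of $y$. It is a finite sum of explicit terms with linear denominators.

The iteration in (b) now continues for ever. It shows that $\omega_w-\kappa(\varepsilon)T_0\omega^\flat_w$ is formally exact for some $\kappa\in\mathbb C((\varepsilon))$. By the argument of 5(b), the nonzero classes of $\omega_w$ and $T_0\omega^\flat_w$ in $\mathcal H_w$ are linearly dependent. So
$$[\omega_w]=[g\,T_0\,\omega^\flat_w]$$
for a $\sigma_w$-invariant $g\in K^*$.

The class $[\omega_w]$ is invariant under all shifts, and $[\omega^\flat_w]$ is invariant under those that fix $c$. So $gT_0$ is invariant under the latter, and the gamma factors of $T_0$ depend on $c$ alone. As $r=6$, the map $s\mapsto(y,c)$ is onto.

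With the three factors restored, the class of Dougall's component is invariant under all shifts. So $gT_0$ equals those three factors, up to a constant. With (1.3) we obtain

**Theorem 2.** *Let a term $T$ of rank six carry a WZ form $\omega$ that is not exact. Then there is a rational affine map $\varphi$ of $\mathbb C^d$ onto the space of $(z,\xi)$ with the following property. On a sublattice of finite index, $T$ is a rational function times $D\circ\varphi$, and $\omega$ is a constant multiple of Dougall's form plus an exact form.*

## 9. A single contiguous relation.

Let $s=(n,k,a)$ with $a=(a_1,\dots,a_p)$, and let $\Lambda_0=\mathbb Z^2$ shift $n$ and $k$. A WZ pair is a form $\omega$ for $\Lambda_0$ alone. Suppose it is not exact, and that the $\ell_i$ have at least two directions in the $(n,k)$-plane. We show that relations in the parameters $a$ come for free.

Regard $a$ as generic, so that sections 3 and 5(a) apply with $d=2$. Choose an admissible $\ell$ and a generator $w$ of its kernel in $\Lambda_0$.

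By 5(a), we may assume that each pole of $R_w$ moved by $w$ is either a line $\ell_i\in\mathbb Z$ or a line on which $T$ is trivial. In the second case the jumps must cancel, so the line passes through an intersection of two nonparallel lines $\ell_i\in\mathbb Z$ and $\ell_j\in\mathbb Z$. In both cases the pole is a rational hyperplane of $\mathbb C^d$.

So $\omega_w$ is a proper hypergeometric term, up to a $\sigma_w$-invariant factor. Such a term satisfies a telescoping recurrence in each variable [15, Theorem 6.2.1]. Hence the $\Lambda$-translates of $[\omega_w]$ span a finite dimensional space over the $\sigma_w$-invariants. Being $\Lambda_0$-invariant, they also span a finite dimensional space over $\mathbb C(a)$.

Within that space, let $\mathcal N\ne0$ be a subspace of least dimension that is stable under a sublattice of finite index. Apply section 3 to forms representing a basis of $\mathcal N$, on a common distant hyperplane $H=\{\ell=\text{const}\}$. There are two cases.

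1. Some $R_{Nv}$ has a pole along $H$. Take the coefficients of the highest polar order that occurs. They lie in the one dimensional $\mathbb C(a)$-space of $\sigma_w$-invariants on $H$.
2. There is no such pole. Take a pole $F$ supplied by Lemma 2, and the coefficients of the $\rho$'s of the highest polar order along $F$. The flat $F$ is rational and is a graph over the $a$-space, so these coefficients lie in $\mathbb C(a)\,T|_F$.

The stabilizer of $H$, or of $F$, generates with $\Lambda_0$ a sublattice of finite index. Its generators transform the basis forms linearly, up to finitely many exact forms. These exact forms contribute nothing to the chosen coefficients when $H$ is distant and $F$ avoids boundedly many positions.

We therefore have a nonzero equivariant linear map from $\mathcal N$ to a line. Its kernel is stable, so $\dim\mathcal N=1$. The shifts multiply a generator of $\mathcal N$ by the ratios of a term $T_1(a)$. By (1.3), $T/T_1$ carries a form in all the variables that is not exact. Theorems 1 and 2 now give

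**Corollary 3.** *Let $T(n,k,a)$ be as in (1.1), and let $U,V\in KT$ satisfy*
$$U(n+1,k)-U(n,k)=V(n,k+1)-V(n,k).$$
*Suppose that $U$ is not the difference in $k$ of an element of $KT$, and that the $\ell_i$ have at least two directions in the $(n,k)$-plane. Then the $\ell_i$ involving $n$ or $k$ have rank at most six. That is, after a translation of $n$ and $k$, they contain at most four independent combinations of the parameters.*

*If they contain four, then on a sublattice of finite index $U$ is the product of $D\circ\varphi$, a rational function, and a term in $a$ alone, for a rational affine surjection $\varphi$.*

## 10. Remarks.

1. Zeilberger [16] introduced WZ forms and their cohomology as a framework for hypergeometric identities. The structure of WZ pairs is among the open problems in [6], and the forms with rational components were determined in [7]. We know of no earlier bound on the number of variables in the hypergeometric case.

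2. Compatible relations $X(s+v)=A_vX(s)+B_v$ with rational coefficients are the same thing as a WZ form on the term with ratios $1/A_v$. The form is exact when the relations have a rational solution. Iterating them gives a series, or equivalently a continued fraction of Euler's type. So among these fractions, the $q=1$ case of [13, Corollary 2] is the last.

3. The WZ hypothesis cannot be dropped. The identity
$$\sum_k(-1)^k\binom{pn}{k}\prod_{j=1}^p(a_j+k)_n=(-1)^{pn}(pn)!$$
has $p$ free parameters. By Corollary 3, it has no WZ mate when $p\ge5$.

4. Several tools are borrowed. The reduction in 5(a) is that of Abramov [1], and the expansion in 5(c) is modelled on Green and Lazarsfeld [11]. The projection argument of section 6 adapts a theorem of Edelstein and Kelly [9]. The quadratic form in 7(c) is due to Libgober and Yuzvinsky [12], and the weighted configurations it produces are the multinets of [10]. Dimension bounds for these are given in [14]. Barthe's normalization was applied to Sylvester–Gallai problems in [8].

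5. We have treated only $q=1$. The corresponding statement for Jackson's ${}_8\phi_7$ is not proved here, because the degree estimate of section 3 has no immediate basic analogue. Nor have we classified the forms of rank two to five.
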